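\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\n}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Radiative transport limit for the random Schr\"odinger equation, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the radiative transport equation describes the average Wigner distribution for the Schr\"odinger equation with a weak Markovian potential on the whole time axis. The error is measured in total variation in the wave vector. It is of order $\sqrt\eps$ uniformly in time, and this order is optimal. The proof combines a corrector estimate with loss of memory for the transport equation.
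\end{abstract}

\section{Introduction}

In the paraxial approximation, a wave beam in a weakly inhomogeneous medium obeys a Schr\"odinger equation in which the distance along the beam serves as time. If $\eps$ is the ratio of the correlation length of the medium to the mean free path, this equation is
\begin{equation}\label{schr}
i\eps\frac{\partial\phi_\eps}{\partial t}+\frac{\eps^2}{2}\Delta\phi_\eps-\sqrt\eps\,V\Big(\frac t\eps,\frac x\eps\Big)\phi_\eps=0,\qquad x\in\R^d .
\end{equation}
The energy density of the wave in phase space is expected to solve the radiative transport equation
\begin{equation}\label{rte}
\frac{\partial W}{\partial t}+k\cdot\nabla_xW=\cL W,\qquad
\cL f(k)=\int\sigma(k,k')[f(k')-f(k)]\,dk' .
\end{equation}
Bal, Papanicolaou and Ryzhik \cite{BPR} proved this for potentials that are Markovian in time. They showed that the average Wigner distribution converges weakly to a solution of (\ref{rte}) on each fixed interval $[0,T]$. Their theorem thus covers a bounded number of mean free times, and it gives no rate.

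The purpose of this paper is to prove that the approximation holds for all $t\ge0$, with an error $O(\sqrt\eps)$ that does not depend on $t$. We assume here that $d=1$ or that the spatial power spectrum does not vanish at zero. Without this assumption the bound is still uniform for the distribution of wave vectors, and in phase space it loses a factor $\log t$.

The difficulty is that scattering by a time dependent potential is inelastic. The wave keeps gaining energy, so that (\ref{rte}) has no equilibrium density and $\cL$ has no spectral gap. The scales that appear in our proof are $|k|\sim t^{1/4}$ and, for $d\ge2$, $|x|\sim t^{9/8}$. These exponents were predicted in \cite{GFZ}; they depend on the time regularity of the potential, see \cite{Ros}. Because the solution spreads, a uniform estimate is informative only if it also covers test functions that spread. Ours does.

For time dependent potentials, the theorem of \cite{BPR} has been complemented by self-averaging for mixtures of states \cite{BPR2}, by a derivation without the Markov property \cite{PV}, and by results for long-range correlations \cite{Gomez}. These works treat bounded intervals of $t$. For time independent potentials the transport limit is due to Spohn \cite{Spohn} and Erd\H os and Yau \cite{EY}. It has been extended to times $t\le\eps^{-\kappa}$ by Erd\H os, Salmhofer and Yau \cite{ESY} and by Hern\'andez \cite{Her}; see also \cite{BDH}. The closest results for unbounded times rely on a spectral gap. Kang and Schenker \cite{KS} proved diffusion at fixed coupling for a Markovian potential on the lattice, where the wave vector ranges over a compact set. Merkli \cite{Mer} proved that the master equation of a finite quantum system coupled to a reservoir is valid for all times. We know of no earlier derivation of (\ref{rte}) from (\ref{schr}) that is uniform in time.

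We use the first corrector of \cite{BPR}, Pillet's formula \cite{Pil}, and the Fourier decomposition of \cite{KS}. We also use an approximate semigroup property, an idea that is central in \cite{Her}. The main new point is that the error produced between times $T$ and $2T$ is at most $\sqrt\eps$ times the dissipation of the test function, in norms adapted to the scale $|k|\sim T^{1/4}$, and that these quantities are summable over dyadic $T$. To prove summability we adapt the methods of Nash and Moser \cite{Nash,Moser}, the proof of Harris' theorem in \cite{HM}, velocity averaging \cite{GLPS}, and an iteration over scales familiar from homogenization \cite{AL}. The versions that we need are proved below.

\section{The main result}

\subsection{The Wigner distribution and the main result}

Let $\phi_\eps$ solve (\ref{schr}) with deterministic initial data $\phi^0_\eps\in L^2(\R^d)$. Its Wigner distribution is
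\[
W_\eps(t,x,k)=\int\frac{dy}{(2\pi)^d}\,e^{ik\cdot y}\phi_\eps\Big(t,x-\frac{\eps y}2\Big)\overline{\phi_\eps\Big(t,x+\frac{\eps y}2\Big)} .
\]
Let $\psi(t,x)=\eps^{d/2}\phi_\eps(t,\eps x)$, and let $\hat\psi$ be its unitary Fourier transform. Then
\begin{equation}\label{what}
\widehat W_\eps(t,\xi,k):=\int e^{-i\xi\cdot x}W_\eps(t,x,k)\,dx
=\hat\psi\Big(t,k+\frac{\eps\xi}2\Big)\overline{\hat\psi\Big(t,k-\frac{\eps\xi}2\Big)} .
\end{equation}
For each $\xi$ this is an integrable function of $k$. The scattering kernel is
\begin{equation}\label{sigma}
\sigma(k,k')=\frac1{(2\pi)^d}\hat R\Big(\frac{|k|^2-|k'|^2}2,\,k'-k\Big)=\sigma(k',k),
\end{equation}
where $\hat R$ is the space-time power spectrum of $V$, defined in Section \ref{sec:pot}. We write $\Sigma(k)=\int\sigma(k,k')dk'$ and denote the spatial power spectrum by $r(p)$. After a Fourier transform in $x$, equation (\ref{rte}) is solved by the semigroup
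\[
P_t=\exp\big(t(\cL-i\xi\cdot k)\big),
\]
which is a contraction on $L^1(dk)$ and on $L^\infty(dk)$.

\begin{theorem}\label{main}
Let $d\ge1$ and let $V$ satisfy the assumptions of Section \ref{sec:pot}. There is a constant $C$, depending only on $d$ and the law of $V$, such that for all $0<\eps\le1$, $t\ge0$ and $\xi\in\R^d$,
\begin{equation}\label{mainest}
\big\|\E\widehat W_\eps(t,\xi,\cdot)-P_t\widehat W_\eps(0,\xi,\cdot)\big\|_{L^1(dk)}
\le C\big(\sqrt\eps\,\Lambda+\eps|\xi|\big)\,\big\|(1-\eps^2\Delta)^{(d+6)/2}\phi^0_\eps\big\|_{L^2}^2 .
\end{equation}
Here $\Lambda=1$ if $d=1$, or if $r(0)>0$, or if $\xi=0$. In the remaining case $\Lambda=\log(e+t)$.
\end{theorem}

The norm on the right stays bounded for smooth WKB data and for coherent states, so no mixture of states is needed. For $\xi=0$ the theorem says that the average distribution of wave vectors is within $C\sqrt\eps$ of the transport solution in total variation, at all times.

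More generally, let $\overline W_\eps$ solve (\ref{rte}) with initial data $W_\eps(0)$, and let $\lambda(x,k)=\int e^{i\xi\cdot x}\lambda^\sharp(\xi,k)d\xi$. If $d=1$ or $r(0)>0$, and the norm in (\ref{mainest}) is bounded, then
\[
\sup_{t\ge0}\big|\langle\E W_\eps(t)-\overline W_\eps(t),\lambda\rangle\big|
\le C\int(\sqrt\eps+\eps|\xi|)\sup_k|\lambda^\sharp(\xi,k)|\,d\xi .
\]
The right side does not increase when $\lambda$ is translated or stretched. We can also pass to the limit in the initial data, as in \cite{BPR}, and drop the Sobolev bound.

\begin{corollary}\label{cor}
Let $d=1$ or $r(0)>0$. Suppose that the families of measures $|\phi_\eps^0|^2dx$ and $|\hat\psi(0,k)|^2dk$ are bounded and tight, and that $W_\eps(0)\to W_0$ in ${\cal S}'$. Let $\overline W$ solve (\ref{rte}) with initial data $W_0$. Then for every $\lambda\in{\cal S}(\R^{2d})$,
\[
\lim_{\eps\to0}\ \sup_{t\ge0}\ \sup_{\ell_1,\ell_2\ge1}
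\big|\big\langle\E W_\eps(t)-\overline W(t),\lambda(x/\ell_1,k/\ell_2)\big\rangle\big|=0 .
\]
\end{corollary}

The rate in Theorem \ref{main} cannot be improved, even at a fixed time.

\begin{theorem}\label{sharp}
In every dimension there are a potential as in Section \ref{sec:pot}, with $r(0)>0$, and a constant $c>0$ with the following property. For every small $\eps$ there are initial data with $\|\phi^0_\eps\|_{L^2}=1$ and $\hat\psi(0,\cdot)$ supported in the unit ball, for which the left side of (\ref{mainest}) at $t=1$, $\xi=0$ is at least $c\sqrt\eps$.
\end{theorem}

\subsection{The random potential}\label{sec:pot}

Let ${\cal V}$ be a translation invariant set of real functions on $\R^d$ that are bounded by a common constant and have Fourier transforms supported in $\{|p|\le L\}$. By Bernstein's inequality, their derivatives of each order are uniformly bounded. We make three assumptions.

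\begin{enumerate}
\item $V(t,\cdot)$ is a stationary, mean zero Markov process in ${\cal V}$, and its law is invariant under spatial translations. Its generator is bounded: $Q=\nu({\cal P}-I)$, with $\nu>0$ and ${\cal P}$ a Markov kernel.
\item Let $\pi$ be the law of $V(0,\cdot)$, let $\Pi$ be the average with respect to $\pi$, and let $\Pi^\perp=I-\Pi$. For some $\alpha>0$,
\begin{equation}\label{mix}
\|e^{sQ}\Pi^\perp\|_{L^\infty(\pi)\to L^\infty(\pi)}\le Ce^{-\alpha s}.
\end{equation}
\item Let $R(s,x)=\E\{V(0,0)V(s,x)\}$, let $\tilde R(s,p)=\int e^{-ip\cdot x}R(s,x)dx$, and let $\hat R(\omega,p)=\int e^{-i\omega s}\tilde R(s,p)ds$. Then $r(p)=\tilde R(0,p)$ is continuous and not identically zero.
\end{enumerate}

These are the assumptions of \cite{BPR} with two removed. The Fourier transform of $V$ need not be a finite measure. Also, $\tilde R$ is not assumed to be smooth in time; by (\ref{lor}) below it cannot be. The first argument in (\ref{sigma}) has the opposite sign in \cite{BPR}, which is immaterial when $R$ is even in time.

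We write $\bar u=\Pi u$ and $u^\perp=\Pi^\perp u$ for random states, and $(\cdot,\cdot)_\pi$ for the inner product of $L^2(\pi)$. The translations $U_xu(V)=u(V(x+\cdot))$ form a unitary group $U_x=e^{ix\cdot D}$ on $L^2(\pi)$ that commutes with $Q$ and $\Pi$. Let ${\sf E}(dp)$ be the spectral measure of $D$, and let $v(V)=V(0)$. For $s\ge0$ we have $R(s,x)=(e^{sQ}U_xv,v)_\pi$, that is,
\begin{equation}\label{spec}
(e^{sQ}{\sf E}(dp)v,v)_\pi=(2\pi)^{-d}\tilde R(s,p)\,dp .
\end{equation}
Moreover $\tilde R(-s,p)=\tilde R(s,-p)=\overline{\tilde R(s,p)}$. We write $A\asymp B$ if $cB\le A\le CB$.

\begin{lemma}\label{lem:kernel}
There is $\gamma>0$ such that $\re(-Qu,u)_\pi\ge\gamma\|u^\perp\|_\pi^2$. If $\Omega$ is a real function of $D$, then $Q+i\Omega$ is invertible on mean zero functions, and on them
\begin{equation}\label{res}
\|(Q+i\Omega)u\|_\pi\asymp\|u\|_\pi+\|\Omega u\|_\pi
\end{equation}
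uniformly in $\Omega$. For almost every $p$,
\begin{equation}\label{lor}
|\tilde R(s,p)|\le Ce^{-\alpha|s|/2}r(p),\qquad \hat R(\omega,p)\asymp\frac{r(p)}{1+\omega^2}.
\end{equation}
\end{lemma}

{\bf Proof.} Interpolation between (\ref{mix}) and the trivial bound on $L^1(\pi)$ gives $\|e^{sQ}\Pi^\perp\|\le Ce^{-\alpha s/2}$ on $L^2(\pi)$. This yields the invertibility and, with (\ref{spec}), the bound on $\tilde R$. Since ${\cal P}$ is a contraction on $L^2(\pi)$,
\[
\re(-Qu,u)_\pi\ge\frac1{2\nu}\|Qu\|_\pi^2\ge\gamma\|u^\perp\|^2_\pi .
\]
This and the boundedness of $Q$ give (\ref{res}). For a Borel set $A$, put $u=(i\omega-Q)^{-1}{\sf E}(A)v$. Then
\[
\int_A\hat R(\omega,p)\frac{dp}{(2\pi)^d}=2\re(u,{\sf E}(A)v)_\pi=2\re(-Qu,u)_\pi
\asymp\|u\|_\pi^2\asymp\frac{\|{\sf E}(A)v\|_\pi^2}{1+\omega^2},
\]
which completes the proof. \hfill$\square$

\medskip
Put $\omega(k,p)=k\cdot p+|p|^2/2$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. By (\ref{lor}),
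\begin{equation}\label{ker}
\sigma(k,k+p)\asymp\frac{r(p)}{1+\omega(k,p)^2},\qquad c\langle k\rangle^{-2}\le\Sigma(k)\le C .
\end{equation}
In particular $\sigma$ is bounded and vanishes for $|k-k'|>L$.

\subsection{General bounds on the average Wigner distribution}\label{sec:general}

Fix $\xi$ and put $\eta=\eps\xi$. Let $\psi_1,\psi_2$ solve
\[
i\eps\partial_t\psi=\big(-\tfrac12\Delta+\sqrt\eps\,V(t/\eps,x)\big)\psi
\]
with Schwartz initial data. They stay bounded in ${\cal S}$ on bounded time intervals, uniformly in the realization. Let $\rho(t)$ be the operator with kernel
\[
\rho(t,V;x,x')=\E\big\{\psi_1(t,x)\overline{\psi_2(t,x')}\ \big|\ V(t/\eps)=V\big\}.
\]
Differentiating $\E\{h(V(t/\eps))\psi_1(t,x)\overline{\psi_2(t,x')}\}$ for bounded $h$ gives Pillet's equation
\begin{equation}\label{pillet}
\eps\partial_t\rho=(\cA+Q^*+\sqrt\eps\,\cB)\rho,\qquad \cA=\tfrac i2[\Delta,\cdot\,],\quad\cB=-i[V,\cdot\,].
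\end{equation}
Its flow is a conditional expectation of unitary conjugations. It is therefore a contraction on the space ${\cal X}$ of $\pi$-integrable functions with values in the trace class.

We pass to the Hilbert space ${\cal H}=L^2(dk\,d\pi)$, with inner product $\langle\cdot,\cdot\rangle$, by setting
\[
J\rho(k)=\int\frac{dx\,dx'}{(2\pi)^d}\,e^{-i(k+\eta/2)\cdot x+i(k-\eta/2)\cdot x'}\,U_{-x}\rho(\cdot\,;x,x').
\]
Integration by parts shows that $J$ turns left and right multiplication by $-i\nabla$ into $k+\eta/2+D$ and $k-\eta/2$. Thus $F(t)=J\rho(t)$ lies in the domain of every polynomial in $k$ and $D$, which justifies the computations below.

Left multiplication by $V$ becomes multiplication by $v$. Right multiplication by $V$ becomes the operator $v_R$ that multiplies $\check F(y)$ by $V(y)$, where $F(k)=\int e^{ik\cdot y}\check F(y)dy$. The operator $v_R$ is bounded and self-adjoint, and it shifts $k$ by at most $L$. A decomposition into unit cubes shows that it is also bounded with any weight $w(k)$ such that $w(k)\asymp w(k')$ for $|k-k'|\le1$. Put $\cK=v-v_R$. For a function $g(k)$ that does not depend on $V$,
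\begin{equation}\label{Kg}
\cK g(k)=[g(k)-g(k+D)]v ,
\end{equation}
and this has mean zero. Equation (\ref{pillet}) becomes
\begin{equation}\label{G}
\partial_tF=\cG F,\qquad
\cG=-i\xi\cdot k-\frac i2\xi\cdot D+\frac1\eps\big(Q^*-i\omega(k,D)\big)-\frac i{\sqrt\eps}\cK .
\end{equation}

For $f=f(k)$ define $S_tf=\Pi e^{t\cG}f$. Since $\Pi J\rho=J\bar\rho$,
\[
S_t\big[\hat\psi_1(0,k+\tfrac\eta2)\overline{\hat\psi_2(0,k-\tfrac\eta2)}\big]
=\E\big\{\hat\psi_1(t,k+\tfrac\eta2)\overline{\hat\psi_2(t,k-\tfrac\eta2)}\big\}.
\]
Every $f\in C_c^\infty$ is a product of this form with $\|\psi_1\|_{L^2}\|\psi_2\|_{L^2}$ arbitrarily close to $\|f\|_{L^1}$. Indeed, one factor can be taken to be a cutoff times $(|f|^2+\delta^2)^{1/4}$. Hence $S_t$ extends to a contraction on $L^1(dk)$. By (\ref{what}) and density,
\[
\E\widehat W_\eps(t,\xi,\cdot)=S_t\widehat W_\eps(0,\xi,\cdot)
\]
for all initial data in $L^2$.

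\begin{lemma}\label{lem:short}
In the operator norm on $L^1(dk)$, for all $s,t\ge0$,
\begin{equation}\label{short}
\|S_{t+s}-S_sS_t\|\le C\sqrt\eps,\qquad\|S_t-P_t\|\le C(\sqrt\eps+\eps|\xi|)(1+t).
\end{equation}
Moreover, on functions of $k$ alone,
\begin{equation}\label{Lrep}
\cL=\Pi\cK\big(Q+i\omega(k,D)\big)^{-1}\cK .
\end{equation}
\end{lemma}

{\bf Proof.} Let $\|\psi_1\|_{L^2}\|\psi_2\|_{L^2}\le1$. By duality, (\ref{mix}) holds for $e^{sQ^*}\Pi^\perp$ on $L^1(\pi)$, and hence on ${\cal X}$. The isometries $e^{s\cA}$ commute with $Q^*$ and $\Pi$. Duhamel's formula gives
\begin{equation}\label{duh}
\rho^\perp(t)=\sqrt\eps\int_0^{t/\eps}e^{s(\cA+Q^*)}\Pi^\perp\cB\rho(t-\eps s)\,ds,\qquad
\partial_t\bar\rho=\frac1\eps\cA\bar\rho+\frac1{\sqrt\eps}\Pi\cB\rho^\perp .
\end{equation}
Therefore $\|\rho^\perp(t)\|_{\cal X}\le C\sqrt\eps$ for all $t$. Replacing $\rho(t)$ by $\bar\rho(t)$ thus changes the later evolution by at most $C\sqrt\eps$. On operators that do not depend on $V$, the map $J$ is a contraction from the trace class to $L^1(dk)$. This proves the first bound.

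It also follows from (\ref{duh}) that $\rho(t-\eps s)=e^{-s\cA}\bar\rho(t)+O(\sqrt\eps+\eps s)$ in ${\cal X}$. Consequently, in trace norm,
\[
\partial_t\bar\rho=\frac1\eps\cA\bar\rho+\int_0^\infty\Pi\cB e^{s(\cA+Q^*)}\cB e^{-s\cA}\bar\rho\,ds+O(\sqrt\eps+e^{-\alpha t/\eps}).
\]
We apply $J$ and evaluate the integral using (\ref{spec}), (\ref{Kg}) and the self-adjointness of $\cK$. With $f=J\bar\rho$, the integral becomes
\[
\cL_\eta f(k)=\int_0^\infty ds\int\frac{dp}{(2\pi)^d}\tilde R(-s,p)\,[h_s(k,p)-h_s(k-p,p)],
\]
where
\[
h_s(k,p)=e^{-is\omega(k,p)}\big[e^{is\eta\cdot p/2}f(k+p)-e^{-is\eta\cdot p/2}f(k)\big].
\]
By (\ref{lor}), $\|\cL_\eta-\cL_0\|\le C|\eta|$ on $L^1$. For $\eta=0$ we change $p$ to $-p$ in the second term and use $\omega(k+p,-p)=-\omega(k,p)$. The two terms combine into
\[
\int\frac{dp}{(2\pi)^d}\hat R(-\omega(k,p),p)[f(k+p)-f(k)],
\]
so that $\cL_0=\cL$. The second bound in (\ref{short}) now follows from Duhamel's formula for $P_t$. Finally, the identity $\cL_0=\cL$ reads $\cL=\Pi\cK(Q^*-i\omega(k,D))^{-1}\cK$. Since $\cL$ is self-adjoint, taking adjoints gives (\ref{Lrep}). \hfill$\square$

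\section{Convergence of the expectation}

In this section we remove the factor $1+t$ from (\ref{short}). We cut the time axis into intervals $[T,MT]$, with $M$ a large fixed number, and use a norm adapted to each interval. Section \ref{sec:test} bounds the error produced on one interval. Section \ref{sec:sum} adds up these errors, using five lemmas on the transport equation that are proved in Section \ref{sec:transport}. Corollary \ref{cor} is proved in Section \ref{sec:data}, and Theorem \ref{sharp} in the Appendix.

Since $S_t$ and $P_t$ are contractions, we may assume that $\eps$ and $\eps|\xi|$ are smaller than any fixed constant. Constants written $C_M$ may depend on $M$. No constant depends on $\eps$, $\xi$ or $T$.

Put $m=d+5$. For $T\ge1$ let $w_T(k)=(1+|k|^2/\sqrt T)^m$, and define the dual pair of norms
\[
\n F_T=T^{d/8}\|w_TF\|_{\cal H},\qquad\n g^*_T=T^{-d/8}\|g/w_T\|_{\cal H}.
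\]
They are normalized so that $\|f\|_{L^1}\le C\n f_T$ and $\n g_T^*\le C\|g\|_{L^\infty}$. The norms with indices $T$ and $MT$ are equivalent up to a factor $C_M$. We also set
\[
\Gamma(g)(k)=\int\sigma(k,k')|g(k')-g(k)|^2dk',
\]
\[
\cD_T(f)=T^{d/4}\int w_T^2\,\Gamma(f)\,dk,\qquad\cD_T^*(g)=T^{-d/4}\int w_T^{-2}\,\Gamma(g)\,dk .
\]
For $|k-k'|\le L+1$ we have $w_T(k)\asymp w_T(k')$, uniformly in $T$. Note also that $|\cL g|^2\le C\Gamma(g)$ and $\cD^*_T(g)\le C(\n g_T^*)^2$.

\subsection{Construction of the test functions}\label{sec:test}

Throughout, $F$ is a solution of (\ref{G}) that starts from a function in $C_c^\infty(dk)$. We first show that its random part is small on average over a long interval.

\begin{lemma}\label{lem:weight}
For $T\ge1$,
\[
\sup_{T\le t\le MT}\n{F(t)}_T^2+\frac1\eps\int_T^{MT}\n{F^\perp(t)}_T^2\,dt\le C_M\n{F(T)}^2_T .
\]
\end{lemma}

{\bf Proof.} We use a weight built from the full Hamiltonian. Let
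\[
Z_0=1+\frac{|k-\eta/2|^2}{2\sqrt T},\qquad Z=Z_0+\sqrt{\eps/T}\,v_R .
\]
Under $J$, the operator $Z$ is right multiplication by $1+T^{-1/2}(-\Delta/2+\sqrt\eps V)$. It therefore commutes with the skew-adjoint operator $\cG-\eps^{-1}Q^*$.

Expand $Z^m=Z_0^m+\sqrt{\eps/T}\,N$. Since $v_R$ is bounded with the weights $Z_0^j$, we have $\|NF\|\le C\|Z_0^mF\|$. Put $Y=Z^mF$. For small $\eps$,
\begin{equation}\label{Y}
\|Y\|\asymp\|Z_0^mF\|\asymp\|w_TF\|,\qquad\|Z_0^mF^\perp\|\le\|Y^\perp\|+C\sqrt{\eps/T}\,\|Y\| .
\end{equation}
As $Z_0$ commutes with $Q^*$, we have $\partial_tY=\cG Y+(\eps T)^{-1/2}[N,Q^*]F$. Both $Q$ and $Q^*$ annihilate constants, so
\[
|\langle[N,Q^*]F,Y\rangle|=|\langle NQ^*F^\perp,Y\rangle-\langle NF,QY^\perp\rangle|
\le C\big(\|Y^\perp\|+\sqrt{\eps/T}\,\|Y\|\big)\|Y\| .
\]
Lemma \ref{lem:kernel} and Young's inequality give
\[
\frac d{dt}\|Y\|^2\le-\frac\gamma\eps\|Y^\perp\|^2+\frac CT\|Y\|^2 .
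\]
We conclude by Gronwall's inequality and (\ref{Y}). \hfill$\square$

\medskip
Let $g(s,k)$ be a bounded solution of the backward transport equation
\begin{equation}\label{back}
\partial_sg+i\xi\cdot k\,g+\cL g=0 .
\end{equation}
Then $\langle P_sf,g(s)\rangle$ does not depend on $s$. We test $F$ against $g+\sqrt\eps\,g_1$, where
\[
g_1=-i{\cal R}\cK g,\qquad{\cal R}=(Q+i\omega(k,D))^{-1}.
\]
The corrector $g_1$ has mean zero.

\begin{lemma}\label{lem:corr}
We have $\n{g_1}_T^*\le C\cD_T^*(g)^{1/2}\le C\n g^*_T$. For $1\le T\le t\le MT$,
\begin{multline*}
\Big|\langle F,g+\sqrt\eps g_1\rangle(t)-\langle F,g+\sqrt\eps g_1\rangle(T)\Big|\\
\le C_M\n{F(T)}_T\Big\{\sqrt\eps\Big(\int_T^t\cD^*_T(g)\,ds\Big)^{1/2}+\eps|\xi|\sqrt T\sup_{[T,t]}\n g_T^*\Big\}.
\end{multline*}
\end{lemma}

{\bf Proof.} By (\ref{Kg}), (\ref{res}) and (\ref{ker}), for each $k$,
\[
\|g_1(k)\|_\pi^2\le C\int\frac{r(p)\,|g(k+p)-g(k)|^2}{1+\omega(k,p)^2}\,dp\le C\,\Gamma(g)(k).
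\]
This is the first assertion. Next, $\frac d{ds}\langle F,g+\sqrt\eps g_1\rangle=\langle F,\zeta\rangle$, where $\zeta=(\partial_s+\cG^*)(g+\sqrt\eps g_1)$. The terms of order $\eps^{-1/2}$ cancel by the choice of $g_1$, and
\[
\zeta=(i\cK g_1-\cL g)+\sqrt\eps\,\big(\partial_s+i\xi\cdot k+\tfrac i2\xi\cdot D\big)g_1 .
\]
By (\ref{Lrep}), the first term equals $i\Pi^\perp\cK g_1$. In the second we use (\ref{back}) at the points $k$ and $k+p$, and obtain
\[
\zeta=i\Pi^\perp\cK g_1+i\sqrt\eps\,{\cal R}\cK\cL g+\frac{\sqrt\eps}2{\cal R}\,(\xi\cdot D)[g(k)+g(k+D)]v .
\]
Hence $\zeta$ has mean zero, and
\[
\n\zeta_T^*\le C\cD_T^*(g)^{1/2}+C\sqrt\eps\,|\xi|\,\n g_T^* .
\]
Since $\langle F,\zeta\rangle=\langle F^\perp,\zeta\rangle$, the Cauchy--Schwarz inequality in time and Lemma \ref{lem:weight} finish the proof. \hfill$\square$

\subsection{Summation of the errors}\label{sec:sum}

We need the following properties of the transport equation. Define
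\[
a=\begin{cases}9/8&\text{if $d\ge2$ and $r(0)>0$,}\\5/4&\text{otherwise,}\end{cases}
\qquad
b=\begin{cases}9/8&\text{if $d\ge2$,}\\5/4&\text{if $d=1$.}\end{cases}
\]

\begin{lemma}\label{T1}
For $T\ge1$,
\[
\sup_{0\le t\le MT}\n{P_tf}_T^2+\int_0^{MT}\cD_T(P_tf)\,dt\le C_M\n f_T^2 .
\]
The same bound holds with $\n\cdot^*_T$ and $\cD_T^*$. Since $\xi$ is arbitrary, it also applies to (\ref{back}).
\end{lemma}

\begin{lemma}\label{T2}
For $1\le s\le t$ we have $\n{P_{t-s}f}_t\le C(s/t)^2\n f_s+C\|f\|_{L^1}$.
\end{lemma}

\begin{lemma}\label{T3}
There is $\kappa>0$ such that, if $\xi=0$ and $\int f\,dk=0$, then $\n{P_{t-s}f}_t\le C(s/t)^\kappa\n f_s$ for $1\le s\le t$.
\end{lemma}

\begin{lemma}\label{T4}
Let $T\ge1$, and let $g$ solve (\ref{back}) on $[T,MT]$ with $|g|\le1$. Let $g^0$ solve (\ref{back}) with $\xi=0$ and $g^0(MT)=g(MT)$. Then
\[
\sup_{[T,MT]}\big(\n{g-g^0}_T^*\big)^2+\int_T^{MT}\cD_T^*(g-g^0)\,ds\le C_M|\xi|T^a .
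\]
\end{lemma}

\begin{lemma}\label{T5}
For every $\delta>0$ there is $A\ge1$ such that $\|P_Tf\|_{L^1}\le\delta\n f_T$ whenever $T\ge A$ and $|\xi|T^b\ge A$.
\end{lemma}

{\bf Proof of Theorem \ref{main}.} We first prove that
\begin{equation}\label{smooth}
\|(S_t-P_t)f\|_{L^1}\le C(\sqrt\eps\,\Lambda+\eps|\xi|)\,\n f_1 .
\end{equation}
By density we may take $f\in C_c^\infty$ with $\n f_1=1$. We start the clock at time one, so that $F(t)=e^{(t-1)\cG}f$. Put
\[
T_j=M^j,\qquad n_j=\n{F(T_j)}_{T_j},\qquad
t_\xi=\max(1,|\xi|^{-1/b}),\qquad t_*=\Big(\frac{c_*}{\eps|\xi|}\Big)^2 ,
\]
with $t_\xi=t_*=\infty$ if $\xi=0$. We choose $M\ge4$ large, as required in Steps 1 and 2. We then choose $c_*$ small, and assume that $\sqrt\eps\le c_*$ and $\eps|\xi|\le c_*$.

\medskip
{\it Step 1. Bounds on $F$.} Let $T=T_j\le t_*$ and $s\in[T,MT]$. We apply Lemma \ref{lem:corr} on $[T,s]$ with arbitrary final data $g(s)$, and bound $g$ by Lemma \ref{T1}. By duality,
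\[
\n{\bar F(s)-P_{s-T}\bar F(T)}_T\le C_M(\sqrt\eps+\eps|\xi|\sqrt T)\,n_j\le C_Mc_*n_j .
\]
By Lemma \ref{lem:weight} there is $s\in[MT/2,MT]$ with $\n{F^\perp(s)}_T\le C_M\sqrt\eps\,n_j$. For this $s$, Lemma \ref{T1} on $[T,2T]$ and Lemma \ref{T2} on $[2T,s]$ give
\[
\n{P_{s-T}\bar F(T)}_s\le CM^{-2}n_j+C\|P_T\bar F(T)\|_{L^1}.
\]
Lemma \ref{lem:weight} on $[s,2s]$ gives $n_{j+1}\le C\n{F(s)}_s$, with $C$ independent of $M$. Altogether,
\[
n_{j+1}\le(CM^{-2}+C_Mc_*)n_j+C\|P_T\bar F(T)\|_{L^1}\le\frac{n_j}{2M}+C\|P_T\bar F(T)\|_{L^1},
\]
if $M$ is large and $c_*$ is small. The last term is always bounded, because $\|\bar F(T)\|_{L^1}\le\|f\|_{L^1}\le C$. By Lemma \ref{T5}, it is at most $n_j/(2M)$ once $T\ge Ct_\xi$. Hence
\begin{equation}\label{nj}
n_j\le C\min(1,t_\xi/T_j)\qquad\text{for }T_j\le t_* .
\end{equation}

{\it Step 2. Bounds on the test function.} Let $1\le t\le t_*$, and let $g$ solve (\ref{back}) on $[1,t]$ with $|g(t)|\le1$. Then $|g|\le1$ throughout. Let $j_1$ be the last index with $T_{j_1}\le t$. For $j\le j_1$ put
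\[
d_j=\Big(\int_{T_j}^{\min(T_{j+1},t)}\cD^*_{T_j}(g)\,ds\Big)^{1/2},\qquad
e_j=\inf_{z\in\mathbb C}\n{g(T_j)-z}^*_{T_j}.
\]
Both are bounded, by Lemma \ref{T1}. For $j<j_1$ we compare $g$ with $g^0$ on $[T_j,T_{j+1}]$, as in Lemma \ref{T4}.

The quantity $e_j$ is the norm of $g(T_j)$ as a functional on functions with zero integral. By Lemma \ref{T3} and duality, the corresponding norm of $g^0(T_j)$ is at most $CM^{-\kappa}e_{j+1}\le e_{j+1}/2$ for large $M$. Constants solve the equation for $g^0$, so Lemma \ref{T1} applies to $g^0-z$. Together with Lemma \ref{T4}, this gives
\[
e_j\le\tfrac12e_{j+1}+C(|\xi|T_j^a)^{1/2},\qquad d_j\le Ce_{j+1}+C(|\xi|T_j^a)^{1/2}.
\]
Let $j_0$ be the last index $j\le j_1$ with $|\xi|T_j^a\le1$, and let $j_0=0$ if there is none. Summing the two inequalities over $j<j_0$ gives $\sum_{j<j_0}d_j\le C$.

If $\xi=0$, then $j_0=j_1$. If $a=b$, then $T_j\ge t_\xi$ for $j_0<j\le j_1$, and (\ref{nj}) gives $\sum_{j=j_0}^{j_1}n_j\le C$. In the remaining case we use $j_1\le C\log t$. In all cases,
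\begin{equation}\label{sum}
\sum_{j\le j_1}n_jd_j\le C\Lambda .
\end{equation}

{\it Step 3. Times $t\le t_*$.} We add the bounds of Lemma \ref{lem:corr} over $j\le j_1$. The boundary terms telescope. The corrector contributes nothing at time one, and at most $C\sqrt\eps$ at time $t$. By (\ref{nj}) and (\ref{sum}),
\[
|\langle\bar F(t)-P_{t-1}f,g(t)\rangle|\le C\sqrt\eps+C\sqrt\eps\sum_jn_jd_j+C\eps|\xi|\sum_jn_j\sqrt{T_j}
\le C(\sqrt\eps\,\Lambda+\eps|\xi|).
\]
Here we used $\sum_jn_j\sqrt{T_j}\le C\sqrt{t_\xi}$ and $|\xi|\sqrt{t_\xi}\le1+|\xi|$ when $\xi\ne0$. Taking the supremum over $g(t)$ proves (\ref{smooth}) in this range.

\medskip
{\it Step 4. Times $t>t_*$.} Let $T$ be the last $T_j$ that does not exceed $t_*$. By (\ref{nj}),
\[
\|\bar F(T)\|_{L^1}\le Ct_\xi/t_*\le C(\sqrt\eps+\eps|\xi|).
\]
By Step 3, $\|P_{T-1}f\|_{L^1}\le C(\sqrt\eps\,\Lambda+\eps|\xi|)$ as well. After time $T$ the norm of the transport solution does not increase. By the first bound in (\ref{short}), the norm of $\bar F$ increases by at most $C\sqrt\eps$. This completes the proof of (\ref{smooth}).

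\medskip
{\it Step 5. General initial data.} For a pure state, $\widehat W_\eps(0,\xi,\cdot)$ may be bounded only in weighted $L^1$. We therefore separate the part that has not yet scattered. Write $P_1f=\theta f+Bf$, where $\theta(k)=e^{-i\xi\cdot k-\Sigma(k)}$ and
\[
Bf=\int_0^1P_{1-s}\Big[\int\sigma(\cdot,k')e^{-s(i\xi\cdot k'+\Sigma(k'))}f(k')\,dk'\Big]ds .
\]
By (\ref{ker}) and Lemma \ref{T1}, $\n{Bf}_1\le C\|\langle k\rangle^{2m}f\|_{L^1}$. Put $\delta=\sqrt\eps\,\Lambda+\eps|\xi|$. For $t\ge1$, Lemma \ref{lem:short} gives
\[
(S_t-P_t)f=(S_{t-1}-P_{t-1})P_1f+O(\delta\|f\|_{L^1})\quad\text{in }L^1 .
\]
Applying (\ref{smooth}) to $Bf$, we get
\[
\|(S_t-P_t)f\|_{L^1}\le\|(S_{t-1}-P_{t-1})(\theta f)\|_{L^1}+C\delta\|\langle k\rangle^{2m}f\|_{L^1}.
\]
We iterate until the time is less than one, and then use (\ref{short}). By (\ref{ker}) we have $\sum_{j\ge0}|\theta(k)|^j\le C\langle k\rangle^2$. Therefore
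\begin{equation}\label{rough}
\|(S_t-P_t)f\|_{L^1}\le C(\sqrt\eps\,\Lambda+\eps|\xi|)\,\|\langle k\rangle^{2d+12}f\|_{L^1}.
\end{equation}
Taking $f=\widehat W_\eps(0,\xi,\cdot)$ and applying the Cauchy--Schwarz inequality to (\ref{what}) proves the theorem. \hfill$\square$

\subsection{Bounds on the transport equation}\label{sec:transport}

We now prove Lemmas \ref{T1}--\ref{T5}. We begin with a Poincar\'e inequality. Let $\ell,\varrho\ge1$, and let $K\subset\{|k|\le\varrho\}$ be a convex set of diameter at most $\ell$. If $f_K$ is the average of $f$ over $K$, then
\begin{equation}\label{poin}
\int_K|f-f_K|^2dk\le C\varrho^2\ell^2\int_K\Gamma(f)\,dk .
\end{equation}
To see this, choose a ball $B(p_0,2\delta_0)$ on which $r\ge c$. Let $|k-k'|\le\delta_0$ and $k''\in B(k+p_0,\delta_0)$. By (\ref{ker}), both $\sigma(k,k'')$ and $\sigma(k',k'')$ are at least $c\langle k\rangle^{-2}$. Averaging the triangle inequality over $k''$ gives
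\[
|f(k)-f(k')|^2\le C\langle k\rangle^2\big(\Gamma(f)(k)+\Gamma(f)(k')\big).
\]
For arbitrary $k,k'\in K$, take $n=\lceil\ell/\delta_0\rceil$ and $k_j=k+j(k'-k)/n$. Then
\[
|f(k)-f(k')|^2\le Cn\varrho^2\sum_{j=0}^n\Gamma(f)(k_j).
\]
We integrate over $K\times K$. In each term we replace $k$ or $k'$ by $k_j$ as a variable of integration, whichever gives a Jacobian of at most $2^d$. This proves (\ref{poin}).

\medskip
{\bf Proof of Lemma \ref{T1}.} Let $w=w_T$ or $w=1/w_T$. The mean value theorem in the variable $|k|^2$ gives
\[
|w(k+p)-w(k)|\le Cw(k)\frac{|\omega(k,p)|}{\sqrt T+|k|^2}\qquad\text{for }|p|\le L .
\]
By (\ref{ker}), $\int\sigma(k,k+p)\,\omega(k,p)^2dp\le C$. Hence
\begin{equation}\label{Gw}
\Gamma(w)\le\frac{Cw^2}{(\sqrt T+|k|^2)^2}\le\frac{Cw^2}T .
\end{equation}
Let a prime denote evaluation at $k'$. Since $w\asymp w'$,
\[
\re\big[(f'-f)\overline{(w'^2f'-w^2f)}\big]\ge\tfrac12w^2|f'-f|^2-C(w'-w)^2|f'|^2 .
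\]
The term $i\xi\cdot k$ does not change $|f|$. By the symmetry of $\sigma$, the function $f(t)=P_tf$ therefore satisfies
\begin{equation}\label{energy}
\frac d{dt}\int w^2|f|^2\le-\frac12\int w^2\Gamma(f)+C\int\Gamma(w)|f|^2 .
\end{equation}
The lemma follows from (\ref{Gw}) and Gronwall's inequality. \hfill$\square$

\medskip
{\bf Proof of Lemma \ref{T2}.} Let $f(t)$ be the solution that equals $f$ at time $s$, and let
\[
N(t)=\int(\sqrt t+|k|^2)^{2m}|f(t)|^2dk=t^{m-d/4}\n{f(t)}_t^2 .
\]
Differentiating the weight and using (\ref{Gw}) and (\ref{energy}), we get
\[
N'\le-\frac{t^m}2\int w_t^2\,\Gamma(f)+Ct^{m-1}\int\frac{w_t^2|f|^2}{1+|k|^2/\sqrt t}.
\]
Fix $A$ so large that the region $|k|>At^{1/4}$ contributes at most $N/t$ to the last term. Cover the ball $|k|\le At^{1/4}$ by disjoint cubes of side $\theta t^{1/4}$, where $\theta\le1$. For $t\ge\theta^{-4}$, inequality (\ref{poin}) gives
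\[
\int_{|k|\le At^{1/4}}|f|^2\le C\theta^2t\int\Gamma(f)+C\theta^{-d}t^{-d/4}\|f\|_{L^1}^2 .
\]
The weight is bounded on this ball, so for a small fixed $\theta$ the first term is absorbed. We obtain
\[
N'\le N/t+Ct^{m-1-d/4}\|f(s)\|_{L^1}^2\qquad\text{for }t\ge\theta^{-4}.
\]
For $s\ge\theta^{-4}$, integration gives
\[
\n{f(t)}_t^2\le(s/t)^{m-1-d/4}\n{f(s)}_s^2+C\|f(s)\|_{L^1}^2 ,
\]
and $m-1-d/4\ge4$. Times below $\theta^{-4}$ are covered by Lemma \ref{T1}. \hfill$\square$

\medskip
{\bf Proof of Lemma \ref{T3}.} We may assume that $f$ is real. We claim that for each $\delta>0$ there is $c_\delta>0$ such that, for all $T\ge1$,
\begin{equation}\label{doeb}
\|P_Tf\|_{L^1}\le(1-c_\delta)\|f\|_{L^1}\qquad\text{if }\int f=0\text{ and }\|f\|_{L^1}\ge\delta\n f_T .
\end{equation}
Normalize $f$ so that its positive and negative parts $f_\pm$ have mass one. Put $h_\pm(t)=T^{d/4}P_tf_\pm$ for $0\le t\le T$. In the proof of the claim, constants may depend on $\delta$.

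By Lemma \ref{T1}, $\n{P_tf_\pm}_T\le C$. Hence at least $3/4$ of the mass of $P_tf_\pm$ lies in a ball $K=\{|k|\le AT^{1/4}\}$, with $A\ge1$ fixed. For small $c_1$, the set
\[
K_\pm(t)=\{k\in K:\ h_\pm(t,k)\ge c_1\}
\]
carries at least half of the mass. By the $L^2$ bound, we can decrease $c_1$ so that $|K_\pm(t)|\ge c_1T^{d/4}$.

Let $0<\delta_1<\min(c_1,1)/4$. Put $u=\log(1+h_+/\delta_1)$, $w=1/w_T$ and $H=h_++\delta_1$. With $z=wH'/(w'H)$, we have
\begin{align*}
(H'-H)\Big(\frac{w^2}H-\frac{w'^2}{H'}\Big)&=ww'\Big(z+\frac1z-2\Big)-(w-w')^2\\
&\ge\tfrac12ww'(u'-u)^2-2(w-w')^2 .
\end{align*}
Here we used $z+z^{-1}-2\ge\log^2z$ and $ww'\log^2(w/w')\le(w-w')^2$. We integrate against $\sigma$ and use (\ref{Gw}). For $G(t)=T^{-d/4}\int w^2u\,dk$ this gives $G'\ge c\,\cD_T^*(u)-C/T$. Since $0\le u\le\log(1/\delta_1)+h_+$, we also have $0\le G\le C\log(1/\delta_1)$. Hence
\begin{equation}\label{logup}
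\int_0^T\cD_T^*(u)\,dt\le C\log(1/\delta_1).
\end{equation}

The overlap $\int\min(P_tf_+,P_tf_-)\,dk=1-\frac12\|P_tf\|_{L^1}$ is nondecreasing in $t$. Suppose that it is at most $c_1\delta_1/2$ at time $T$. Then at each $t\le T$ we have $h_+\le\delta_1$, and so $u\le\log2$, on at least half of $K_-(t)$. On $K_+(t)$ we have $u\ge\log(c_1/\delta_1)$. Inequality (\ref{poin}) on $K$ now gives
\[
\cD_T^*(u)\ge\frac cT\log^2\frac{c_1}{2\delta_1}\qquad\text{for all }t\le T .
\]
For a small fixed $\delta_1$ this contradicts (\ref{logup}), and (\ref{doeb}) follows.

By Lemma \ref{T2} there are $M_0\ge2$ and $C_1$ such that $\tilde f=P_{(M_0-1)T}f$ satisfies
\[
\n{\tilde f}_{M_0T}\le\tfrac14\n f_T+C_1\|f\|_{L^1}.
\]
Take $\delta=1/(4C_1)$ and $\beta=c_\delta/(2C_1)$, and put $N_T(f)=\|f\|_{L^1}+\beta\n f_T$. If $\|f\|_{L^1}\ge\delta\n f_T$, then (\ref{doeb}) gives
\[
N_{M_0T}(\tilde f)\le\Big(1-\frac{c_\delta}2\Big)\|f\|_{L^1}+\frac\beta4\n f_T .
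\]
Otherwise,
\[
N_{M_0T}(\tilde f)\le\|f\|_{L^1}+\frac\beta2\n f_T\le\Big(1-\frac\beta{2(\delta+\beta)}\Big)N_T(f).
\]
In both cases the norm contracts by a fixed factor. Since $N_T\asymp\n\cdot_T$, iteration and Lemma \ref{T1} prove the lemma. \hfill$\square$

\medskip
{\bf Proof of Lemma \ref{T4}.} Put $z=g-g^0$, $w=1/w_T$ and $h=w^2g\,\overline z$, where the bar is complex conjugation. Then $|z|\le2$ and $-\partial_sz=\cL z+i\xi\cdot k\,g$. By (\ref{energy}) and Gronwall's inequality, it suffices to show that
\begin{equation}\label{source}
T^{-d/4}\int_T^{MT}\Big|\int k\,h\,dk\Big|\,ds\le C_MT^a .
\end{equation}
For $a=5/4$ this follows from $|h|\le2w^2$.

Now let $d\ge2$ and $r(0)>0$. We gain a power of $T$ by writing $k$ as the divergence of a flow along nearly elastic collisions. Let $\chi\ge0$ be a nonzero smooth radial function supported in a ball where $r\ge c$. Put
\[
\vartheta(k,k+p)=\chi(p)\,{\bf 1}\{|\omega(k,p)|\le1\}.
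\]
This kernel is symmetric, and $\vartheta\le C\sigma$ by (\ref{ker}).

For large $|k|$, write $p=(p_1,q)$ with $p_1$ along $k$. On the support of $\vartheta$,
\[
p_1=\frac{\omega-|p|^2/2}{|k|}=O(|k|^{-1}),\qquad dp=\frac{d\omega\,dq}{|k|+p_1}.
\]
Hence $\int\vartheta\,dk'\le C\langle k\rangle^{-1}$. By rotational symmetry,
\[
\int\vartheta(k,k')(k'-k)\,dk'=-\frac{c_0k}{|k|^3}+O(|k|^{-3}),\qquad c_0=\int\chi(0,q)|q|^2dq>0 .
\]
On the support of $\vartheta$ we also have $|k'|^3-|k|^3=O(\langle k\rangle)$. Therefore, for all $k$,
\[
\int\vartheta(k,k')\frac{|k|^3+|k'|^3}2(k'-k)\,dk'=-c_0k+O(1).
\]
We multiply by $h(k)$ and integrate. The kernel is antisymmetric, so $h(k)$ can be replaced by $(h(k)-h(k'))/2$ on the left. The Cauchy--Schwarz inequality in $k'$ gives
\[
\Big|\int k\,h\,dk\Big|\le C\int\big(\langle k\rangle^{5/2}\,\Gamma(h)^{1/2}+|h|\big)dk .
\]
By (\ref{Gw}), $\Gamma(h)^{1/2}\le Cw^2\big(\Gamma(g)^{1/2}+\Gamma(g^0)^{1/2}+T^{-1/2}\big)$. Since $T^{-d/4}\int\langle k\rangle^5w^2dk\le CT^{5/4}$, it follows that
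\[
T^{-d/4}\Big|\int k\,h\,dk\Big|\le CT^{5/8}\big(\cD_T^*(g)^{1/2}+\cD_T^*(g^0)^{1/2}+T^{-1/2}\big).
\]
Integration in $s$ and Lemma \ref{T1} give (\ref{source}) with $a=9/8$. \hfill$\square$

\medskip
{\bf Proof of Lemma \ref{T5}.} Let $\n f_T=1$. Consider the annulus
\[
{\cal O}=\{N^{-1}\le|k|T^{-1/4}\le N\}.
\]
By Lemma \ref{T1}, the $L^1$ norm of $P_tf$ outside ${\cal O}$ is at most $CN^{-d/2}$ for $t\le T$. Fix $N$ so that this is at most $\delta/2$. From now on constants may depend on $N$.

Cover ${\cal O}$ by disjoint cubes $K$ of side $\ell=\theta T^{1/4}$, where $\theta$ is small and $T\ge\theta^{-4}$. On these cubes $|k|\asymp T^{1/4}$, and by (\ref{ker}),
\begin{equation}\label{second}
\int\sigma(k,k+p)|p|^2dp\le C\int_{|p|\le L}\frac{|p|^2dp}{1+(k\cdot p)^2}\le CT^{2-2b}.
\end{equation}

Let $\zeta(t)$ be a smooth cutoff supported in $(0,T)$, equal to one on the middle third, with $|\zeta'|\le C/T$. Let $u(\tau,k)$ and $y(\tau,k)$ be the Fourier transforms in time of $\zeta P_tf$ and $\zeta'P_tf$. Then
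\[
i(\tau+\xi\cdot k)u=\cL u+y .
\]
Let $k_K$ be the center of $K$. We test this equation with
\[
\varphi(k)=\chi\Big(\frac{k-k_K}\ell\Big)\frac{\tau+\xi\cdot k}\mu,\qquad\mu=|\tau+\xi\cdot k_K|+|\xi|\ell,
\]
where $\chi\ge0$ is now a fixed radial bump supported in the centered unit cube. Then $|\varphi|\le C$, $|\nabla\varphi|\le C/\ell$, and $\int(\tau+\xi\cdot k)\varphi\,dk\ge c\mu\ell^d$. By (\ref{second}) and the symmetry of $\sigma$,
\[
|\langle\cL u,\varphi\rangle|\le\int_K\Gamma(u)^{1/2}\Gamma(\varphi)^{1/2}\le C\ell^{d/2-1}T^{1-b}\Big(\int_K\Gamma(u)\Big)^{1/2}.
\]
We write $u=u_K+(u-u_K)$ on the left side of the equation and divide by $\mu\ell^{d/2}$. Since $\mu\ge|\xi|\ell$,
\[
\ell^{d/2}|u_K|\le C\|u-u_K\|_{L^2(K)}+\frac{CT^{1-b}}{|\xi|\ell^2}\Big(\int_K\Gamma(u)\Big)^{1/2}+\frac C{|\xi|\ell}\|y\|_{L^2(K)} .
\]
Together with (\ref{poin}), this gives
\[
\int_K|u|^2\le CT\Big(\theta^2+\frac1{\theta^4(|\xi|T^b)^2}\Big)\int_K\Gamma(u)+\frac C{|\xi|^2\theta^2\sqrt T}\int_K|y|^2 .
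\]
We sum over $K$, integrate in $\tau$, and use Plancherel's theorem and Lemma \ref{T1}. As $b\le5/4$, the result is
\[
\frac1T\int_{T/3}^{2T/3}T^{d/4}\|P_tf\|^2_{L^2({\cal O})}\,dt\le C\Big(\theta^2+\frac1{\theta^4(|\xi|T^b)^2}\Big).
\]
Choose $\theta$ small and then $A$ large. Then $\|P_tf\|_{L^1({\cal O})}\le\delta/2$ for some $t\le T$. Since the $L^1$ norm does not increase, the lemma follows. \hfill$\square$

\subsection{Passage to the limit in the initial data}\label{sec:data}

{\bf Proof of Corollary \ref{cor}.} Write $\lambda$ as a Fourier integral in $x$. By dominated convergence, it suffices to prove that
\[
\langle S_t\widehat W_\eps(0,\xi,\cdot)-P_t\widehat W_0(\xi,\cdot),g\rangle\to0
\]
uniformly in $t\ge0$, in $\xi$ in a compact set, and in $g$ with $|g|+|\nabla g|\le1$. For the measure $\widehat W_0(\xi,\cdot)$, the action of $P_t$ is defined by duality.

Split $\widehat W_\eps(0,\xi,\cdot)$ at $|k|=\varrho$. We use (\ref{rough}) for the inner part, and tightness and the contraction property for the outer part. Letting $\eps\to0$ and then $\varrho\to\infty$ shows that $S_t$ may be replaced by $P_t$. It remains to pair $\widehat W_\eps(0,\xi,\cdot)-\widehat W_0(\xi,\cdot)$ with
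\[
P_t^*g(k)=e^{t(i\xi\cdot k-\Sigma(k))}g(k)+\int_0^te^{s(i\xi\cdot k-\Sigma(k))}\int\sigma(k,k')P^*_{t-s}g(k')\,dk'\,ds .
\]
By (\ref{lor}), $\hat R$ is Lipschitz in $\omega$. Hence $k\mapsto\sigma(k,\cdot)$ is continuous with values in $L^1$, and $\Sigma$ is continuous and positive. The functions $P_t^*g$ are therefore bounded by one and locally equicontinuous in $k$, uniformly in $t$, $\xi$ and $g$. By the Arzel\`a--Ascoli theorem and tightness in $k$, it is enough to replace $P_t^*g$ by a fixed real $h\in C_c^\infty(\R^d)$.

The function $\mu_\eps(x)=\int W_\eps(0,x,k)h(k)dk$ satisfies
\[
|\mu_\eps(x)|\le C\int|\hat h(y)|\,|\phi^0_\eps(x-\eps y/2)|\,|\phi^0_\eps(x+\eps y/2)|\,dy .
\]
The measures $\mu_\eps dx$ are thus bounded and tight. They converge as distributions to $\int W_0(\cdot,dk)h(k)$. Their Fourier transforms then converge locally uniformly in $\xi$, as required. \hfill$\square$

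\section{Conclusions}

For the Markovian potentials of \cite{BPR}, the error of the transport approximation does not accumulate. The distribution of wave vectors is accurate to order $\sqrt\eps$ in total variation for all times. The same order holds in phase space, on all spatial scales larger than $\sqrt\eps$, if $d=1$ or $r(0)>0$. Errors made at early times are forgotten as the wave spreads in $k$, and a spatial Fourier mode decays once the wave has spread beyond its wavelength.

When $d\ge2$ and $r(0)=0$, our phase space estimate reaches times with $\log t=o(\eps^{-1/2})$. We do not know whether the logarithm can be removed in that case. Our results concern the expectation of the Wigner distribution, and we have not studied its fluctuations.

\appendix
\section{Optimality of the rate}

{\bf Proof of Theorem \ref{sharp}.} Let
\[
V(x)=\cos(p\cdot x+\theta)+\cos(2p\cdot x+2\theta),
\]
where $\theta$ is uniform on $[0,2\pi]$. The vector $p$ is independent of $\theta$ and has a smooth, even, compactly supported density that is positive at zero. We resample $(p,\theta)$ at rate one, so that $Q=-\Pi^\perp$. The assumptions of Section \ref{sec:pot} hold, $r(0)>0$, and $\hat R(\omega,\cdot)=2r/(1+\omega^2)$.

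The computation of Section \ref{sec:general}, with the variable $x'$ omitted, gives $\E\hat\psi(1,k)=\mu(k)\hat\psi(0,k)$, where
\[
\mu(k)=(e^{G_k/\eps}1,1)_\pi,\qquad G_k=-\tfrac i2|k+D|^2-\Pi^\perp-i\sqrt\eps\,v .
\]
For fixed $\eps$ the function $\mu$ is continuous in $k$.

At $\eps=0$, the operator $G_0$ has the simple isolated eigenvalue zero, with eigenvector $1$. Put $X=(1+i|D|^2/2)^{-1}$. By analytic perturbation theory \cite{Kato}, the perturbed eigenvalue is
\[
z=-\eps(Xv,v)_\pi+i\eps^{3/2}\int v\,(Xv)^2d\pi+O(\eps^2).
\]
Its spectral projection $\Pi_\eps$ satisfies $\Pi_\eps=\Pi+O(\sqrt\eps)$ and $(\Pi_\eps1,1)_\pi=1+O(\eps)$. On the kernel of $\Pi_\eps$ we have $\re(G_0u,u)_\pi=-\|u^\perp\|_\pi^2\le-\frac12\|u\|_\pi^2$ for small $\eps$. Hence $\mu(0)=e^{z/\eps}(1+O(\eps))$.

We have $2\re(Xv,v)_\pi=\Sigma(0)$. Moreover $Xv=s_1\cos\theta+s_2\cos2\theta$, where $s_j=(1+ij^2|p|^2/2)^{-1}$. Averaging over $\theta$ gives
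\[
\int v\,(Xv)^2d\pi=\tfrac14\,\E\{s_1^2+2s_1s_2\}.
\]
The arguments of $s_1$ and $s_2$ lie in $(-\pi/2,0)$ almost surely, so this number has negative imaginary part. Therefore, for some $c>0$ and all small $\eps$,
\[
|\mu(0)|^2\ge e^{-\Sigma(0)}+2c\sqrt\eps .
\]

Take normalized data with $\hat\psi(0,\cdot)$ supported in $\{|k|\le\delta\}$. By Jensen's inequality, the mass of $\E|\hat\psi(1,k)|^2$ in this ball is at least $\inf_{|k|\le\delta}|\mu(k)|^2$. Since $\sigma$ is bounded, the mass of the transport solution in the ball is at most $\sup_{|k|\le\delta}e^{-\Sigma(k)}+C\delta^d$. For $\delta$ small enough, depending on $\eps$, the two masses differ by at least $c\sqrt\eps$. \hfill$\square$

\end{document}
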